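# Sharp limit theorems for traces of random permutation matrices under the generalized Ewens measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the convergence in law of linear statistics of permutation matrices and wreath products under the generalized Ewens measure, with arbitrary centering and normalization. For a Gaussian limit there is a gap: either the Lindeberg–Feller conditions hold, or the normalization is at least $N^{1/2-o(1)}$. The exponent is optimal. With the usual centering and variance, and weights tending to $\vartheta$, Lindeberg's condition is necessary for all test functions if and only if $\vartheta>1$.

## 1. Introduction

Summing a test function over the eigenvalues gives the simplest statistic of a random matrix. For permutation matrices, Wieand [17] treated the number of eigenvalues in an arc. Ben Arous and Dang [4] then found two regimes under the Ewens measure: an infinitely divisible limit for bounded variance, and a Gaussian limit for diverging variance. Hughes, Najnudel, Nikeghbali and Zeindler [10] passed to the following more general model.

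Let $C_k$ be the number of $k$-cycles of $\sigma\in\mathfrak S_N$, and choose $\sigma$ with probability
$$\mathbb P_\Theta[\sigma]=\frac1{N!\,h_N}\prod_{k=1}^N\theta_k^{C_k},\qquad h_0=1 .$$
Let $z_1,z_2,\dots$ be i.i.d. on $S^1$ and independent of $\sigma$.

**Definition 1.1.** For a Borel function $F:S^1\to\mathbb R$, the trace $S_N=\operatorname{Tr}(F)$ is the sum of $F$ over the eigenvalues of $\operatorname{diag}(z_1,\dots,z_N)\,\sigma$.

By [10, Lemma 5.1],
$$S_N\overset d=\sum_{k=1}^N\sum_{i=1}^{C_k}X_{k,i},\qquad X_k:=\sum_{\omega^k=z_1\cdots z_k}F(\omega),\tag{1.1}$$
where the $X_{k,i}$ are independent copies of $X_k$, independent of $\sigma$. In the notation of [10], $X_k=k\Delta_k(F,Z_{k,1})$. Throughout the paper we assume that
$$0<\theta_-\le\theta_k\le\theta_+<\infty .\tag{1.2}$$
Replacing $\theta_k$ by $\theta_kr^k$ does not change $\mathbb P_\Theta$. After this replacement, weights in the classes $e\mathcal F(r,\vartheta,\gamma)$ and $\mathcal F(r,\vartheta,K)$ of [10] tend to $\vartheta$, by definition and by singularity analysis respectively. So (1.2) covers both classes when $\vartheta>0$.

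When the second moments are finite, put
$$E_N=\sum_{k\le N}\frac{\theta_k}k\,\mathbb E[X_k],\qquad V_N=\sum_{k\le N}\frac{\theta_k}k\,\mathbb E[X_k^2].$$
Theorem 6.2 of [10] states that $(S_N-E_N)/\sqrt{V_N}$ is asymptotically Gaussian if $\theta_k=\theta$ is constant, $V_N\to\infty$, and $\sum_{k\le N}\mathbb E|X_k|^p/k=o(V_N^{p/2})$ for some $p>\max(2,1/\theta)$. Nonconstant weights are left open there.

If $z_j=1$, then $S_N$ is an additive function on $\mathfrak S_N$, and much is known by analogy with probabilistic number theory [7].

* Without normalization there is a three-series criterion [1, Theorem 8.25].
* For the uniform measure, Manstavičius treated regularly varying normalizations in [12]. In [14] he found necessary and sufficient conditions when the normalization is assumed to be slowly varying.
* Lindeberg's condition is necessary and sufficient for the *functional* central limit theorem; see Babu and Manstavičius [2] and, for general weights, Bogdanas and Manstavičius [6].
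* It is not necessary for the one-dimensional theorem. The example in [2] follows Timofeev's counterexample [16] to Shapiro's conjecture for the integers.

Bakšajeva and Manstavičius [3, Section 1] record as open the problem of finding necessary and sufficient conditions with no prior hypothesis on the normalization.

We give such conditions, and we find the growth range in which the Lindeberg–Feller conditions characterize a Gaussian limit. Our main result, Theorem 5.1, says that if $(S_N-\alpha_N)/\beta_N$ is asymptotically standard Gaussian, then either these conditions hold or $\beta_N\ge N^{1/2-o(1)}$. To our knowledge this is new even for uniform permutations. The sufficiency of the Lindeberg–Feller conditions, by contrast, follows from known methods.

The paper is arranged as follows. Section 2 contains a recursion for $S_N$ and a Poisson approximation due to Manstavičius.

In Section 3 we characterize the weak law of large numbers. This extends to (1.1) and (1.2) a theorem of Ruzsa [15] for the integers and of Kargina and Manstavičius [11] for the Ewens measure with $\theta\ge1$.

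In Section 4 we replace the sufficient conditions of [10, Theorems 5.4 and 5.5] by a necessary and sufficient one. We then give a criterion for any nondegenerate limit law under any normalization.

In Section 5 we prove the gap theorem, decide when Lindeberg's condition is necessary in the setting of [10, Theorem 6.2], and show that both results are optimal.

## 2. The generalized Ewens measure and Poisson approximation

The letters $c,C$ denote positive constants independent of $N$. We write $G$ for a standard Gaussian variable and $\Rightarrow$ for convergence in law. The results of Sections 2.2 and 3.1 hold, with the same proofs, along any sequence of integers $N\to\infty$.

### 2.1. The cycle containing 1

Let $K_N$ be the length of the cycle containing $1$. Counting permutations gives
$$p_{N,k}:=\mathbb P[K_N=k]=\frac{\theta_kh_{N-k}}{Nh_N},\qquad \mathbb E[C_k]=\frac Nk\,p_{N,k}.$$
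Given $K_N=k$, the remaining points carry a permutation with law $\mathbb P_\Theta$ on $\mathfrak S_{N-k}$. Hence
$$S_N\overset d=X_{K_N}+S_{N-K_N},\tag{2.1}$$
where $S_0=0$ and, on the right, $K_N$, $(X_k)$ and $(S_m)$ are independent.

**Lemma 2.1.**

1. If $N-k\ge\eta N$ with $\eta>0$, then $c_\eta/N\le p_{N,k}\le C_\eta/N$.
2. We have $p_{N,N-m}\le \frac CN\left(\frac{m+1}{N+1}\right)^{\theta_--1}$, $\ \mathbb P[N-K_N+1\le\eta(N+1)]\le C\eta^{\theta_-}$ and $\mathbb P[K_N\ge N/2]\ge c$.
3. If $0\le f_{N,k}\le1$, then $\sum_kp_{N,k}f_{N,k}\to0$ if and only if $\frac1N\sum_{k\le N}f_{N,k}\to0$.
4. If $\theta_k\to\vartheta$, then $h_N$ is regularly varying of index $\vartheta-1$.

*Proof.* Let $H_N=h_0+\dots+h_N$. From $Nh_N=\sum_k\theta_kh_{N-k}$ we get $\theta_-H_{N-1}\le Nh_N\le\theta_+H_{N-1}$. Thus $h_N\asymp H_N/(N+1)$ and $1+\theta_-/N\le H_N/H_{N-1}\le1+\theta_+/N$. Multiplying these ratios gives, for $0\le m<N$,
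$$\frac cN\Big(\frac{m+1}{N+1}\Big)^{\theta_+-1}\le p_{N,N-m}\le\frac CN\Big(\frac{m+1}{N+1}\Big)^{\theta_--1}.$$
This implies (1) and (2), which together imply (3).

If $\theta_k\to\vartheta$, then $Nh_N\sim\vartheta H_{N-1}$, because $h_{N-k}=o(H_{N-1})$ for fixed $k$. So $H_N/H_{N-1}=1+(\vartheta+o(1))/N$, and (4) follows. ∎

### 2.2. Poisson approximation

Let $P_k$ be independent Poisson variables of mean $\theta_k/k$, independent of the $X_{k,i}$. We use the following consequence of the Fundamental Lemma of [13].

**Theorem 2.2** (Manstavičius). Under (1.2), if $r=o(N)$, the total variation distance between $(C_1,\dots,C_r)$ and $(P_1,\dots,P_r)$ tends to $0$.

Since $\sum_k kC_k=N$, replacing $X_k$ by $X_k-\lambda k$ only shifts $S_N$ by $\lambda N$. For $b>0$ and $\lambda\in\mathbb R$ we therefore put $X_k^\lambda=X_k-\lambda k$ and
$$D_N(b,\lambda)=\sum_{k\le N}\frac1k\,\mathbb E\min\big(1,|X_k^\lambda/b|^2\big),\qquad d_N(b,\lambda)=\frac1N\sum_{k\le N}\mathbb E\min\big(1,|X_k^\lambda/b|^2\big),$$
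$$A_N(b,\lambda)=\lambda N+\sum_{k\le N}\frac{\theta_k}k\,\mathbb E\big[X_k^\lambda;\,|X_k^\lambda|\le b\big],\qquad Y_N(\lambda)=\lambda N+\sum_{k\le N}\sum_{i\le P_k}X_{k,i}^\lambda .$$
Note that $d_N\le D_N$, and that
$$\mathbb E\,e^{isY_N(\lambda)}=\exp\Big(is\lambda N+\sum_{k\le N}\frac{\theta_k}k\big(\mathbb E\,e^{isX_k^\lambda}-1\big)\Big).\tag{2.2}$$

**Lemma 2.3.** If $d_N(b_N,\lambda_N)\to0$, there is a coupling under which $S_N-Y_N(\lambda_N)=o_{\mathbb P}(b_N)$.

*Proof.* Let $f_k=\mathbb E\min(1,|X_k^{\lambda_N}|/b_N)$. By the Cauchy–Schwarz inequality and Lemma 2.1(3), both $\frac1N\sum_{k\le N} f_k$ and $\sum_k p_{N,k}f_k$ tend to $0$. Choose $\varepsilon_N\to0$ so slowly that both are $o(\varepsilon_N)$. Then
$$\sum_{\varepsilon_NN<k\le N}(\mathbb E[C_k]+\mathbb E[P_k])f_k\to0 .$$
So the lengths $k>\varepsilon_NN$ contribute $o_{\mathbb P}(b_N)$ to both $S_N-\lambda_NN$ and $Y_N(\lambda_N)-\lambda_NN$. Theorem 2.2 couples the remaining terms. ∎

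## 3. The law of large numbers for traces

### 3.1. Degenerate limits

The first lemma combines the self-correction argument of linearity testing [5] with a stability argument in the manner of Hyers [9].

**Lemma 3.1.** Let $y>0$ and $s_1,\dots,s_N\in\mathbb R$ depend on $N$, and suppose that
$$\frac1{N^2}\sum_{j,k\ge1,\ j+k\le N}\mathbb P\big[|X_k+s_j-s_{j+k}|>y\big]\to0 .$$
Then there are $\lambda=\lambda_N$ such that $\frac1N\sum_{k\le N}\mathbb P[|X_k^\lambda|>15y]\to0$.

*Proof.* By scaling, take $y=1$. Choose $\eta\to0$ with $\eta^4\ge1/N$ such that the displayed average is at most $\eta^4$. There is a realization $(x_k)$ for which $|x_k+s_j-s_{j+k}|\le1$ for all but $\eta^4N^2$ pairs $(j,k)$.

Put $m=N-\lceil\eta N\rceil$ and fix $0\le r\le m$. For all but $2\eta^4N^2$ pairs $i<j\le N-r$, both $s_j-s_i$ and $s_{j+r}-s_{i+r}$ are within $1$ of $x_{j-i}$. Some index $i\le N-r$ belongs to at most $4\eta^3N$ exceptional pairs. With $g(r)=s_{i+r}-s_i$, we obtain
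$$|s_{j+r}-s_j-g(r)|\le2\quad\text{for all but }4\eta^3N\text{ values }j\le N-r.\tag{3.1}$$

Let $r+r'\le m$. Since $12\eta^3<\eta$ for large $N$, some $j$ allows us to apply (3.1) to $(j,r)$, $(j+r,r')$ and $(j,r+r')$. Hence $|g(r+r')-g(r)-g(r')|\le6$.

Put $\lambda=g(m)/m$ and $\tilde g(r)=g(r)-\lambda r$, so that $\tilde g(m)=0$. If $2r\le m$, then $|2\tilde g(r)-\tilde g(2r)|\le6$. If $2r>m$, the decompositions $r=(2r-m)+(m-r)$ and $m=r+(m-r)$ give $|2\tilde g(r)-\tilde g(2r-m)|\le12$. At a point where $|\tilde g|$ is maximal, this yields $\max|\tilde g|\le12$.

Thus for each $k\le m$, at least $\eta N/2$ values of $j$ satisfy $|s_{j+k}-s_j-\lambda k|\le14$. Consequently
$$\mathbb P[|X_k^\lambda|>15]\le\frac2{\eta N}\sum_{j\le N-k}\mathbb P\big[|X_k+s_j-s_{j+k}|>1\big].$$
The average in the conclusion is therefore at most $2\eta^3+\eta+1/N$. ∎

**Theorem 3.2.** Let $b_N>0$. If $D_N(b_N,\lambda_N)\to0$, then $S_N=A_N(b_N,\lambda_N)+o_{\mathbb P}(b_N)$. Conversely, if $S_N=a_N+o_{\mathbb P}(b_N)$ for some constants $a_N$, then $D_N(b_N,\lambda_N)\to0$ for some $\lambda_N$.

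*Proof.* Suppose that $D_N\to0$. The probability that a summand of $Y_N(\lambda_N)$ exceeds $b_N$ in modulus is at most $\theta_+D_N$. The sum of the other summands has mean $A_N-\lambda_NN$ and variance at most $\theta_+b_N^2D_N$. Chebyshev's inequality and Lemma 2.3 give the first assertion.

For the converse, choose $y=o(b_N)$ with $\mathbb P[|S_N-a_N|>y]\to0$. For $0\le m\le N$, let $s_m$ minimize $s\mapsto\mathbb P[|S_m-s|>y]$, and call the minimum $\pi_m$. Conditioning on $K_N$ and $X_{K_N}$ in (2.1) gives $\pi_N\ge\sum_kp_{N,k}\pi_{N-k}$. By Lemma 2.1(3), $\frac1N\sum_{m\le N}\pi_m\to0$.

Applying (2.1) at $m$, we also have
$$\pi_m=\sum_kp_{m,k}\,\mathbb P\big[|X_k+S_{m-k}-s_m|>y\big].$$
Lemma 2.1(1) now gives, for each $\eta>0$,
$$\frac1{N^2}\sum_{j+k\le N}\mathbb P\big[|X_k+s_j-s_{j+k}|>2y\big]\le\eta+\frac{C_\eta}N\sum_{m\le N}\pi_m .$$
By Lemma 3.1, $d_N(b_N,\lambda_N)\to0$ for suitable $\lambda_N$. Lemma 2.3 then gives $Y_N(\lambda_N)=a_N+o_{\mathbb P}(b_N)$.

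Taking moduli in (2.2), we find that
$$\sum_{k\le N}\frac{\theta_k}k\,\mathbb E\big[1-\cos(tX_k^{\lambda_N}/b_N)\big]\to0$$
uniformly for $0\le t\le1$. Integrate over $t$ and use $1-\frac{\sin x}x\ge c\min(1,x^2)$. ∎

### 3.2. Regularity of the normalizing constants

**Lemma 3.3.** Suppose that $(S_N-\alpha_N)/\beta_N$ converges to a nondegenerate law, where $\beta_N>0$.

1. We have $\beta_m\le C\beta_N$ for all $m\le N$.
2. There are $\lambda_N$ with $D_N(\beta_N,\lambda_N)=O(1)$. For this part tightness suffices.
3. There are $\lambda_N$ with $|\alpha_m-\alpha_N-\lambda_N(m-N)|\le C\beta_N$ for $N/2\le m\le N$.

*Proof.* We argue by contradiction along subsequences. Whenever $b/\beta_N\to\infty$, Theorem 3.2 supplies $\lambda'=\lambda'_N$ with $D_N(b,\lambda')\to0$.

(1) If $\beta_N\to0$, take $b=\sqrt{\beta_N}$. Then $X_k-\lambda'_Nk\to0$ in probability for each $k$. So $X_k=\lambda k$ almost surely for some $\lambda$, and $S_N$ is deterministic, which is excluded. Thus $\inf\beta_N>0$.

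If now $\beta_m/\beta_N\to\infty$ with $m\le N$, then $m\to\infty$. Take $b=\sqrt{\beta_m\beta_N}$. Since $D_m\le D_N$, Theorem 3.2 shows that $S_m$ is constant up to $o_{\mathbb P}(\beta_m)$, a contradiction.

(2) If $I_N=\inf_\lambda D_N(\beta_N,\lambda)\to\infty$, take $b=\beta_NI_N^{1/4}$. Then $D_N(b,\lambda')\ge I_N^{1/2}$, a contradiction.

(3) Let $\lambda_N$ be the slope of $\alpha$ between $\lfloor N/2\rfloor$ and $N$. If (3) fails at $m=m_N$, choose $b$ with $b/\beta_N\to\infty$ such that the left side of (3), divided by $b$, also tends to infinity. For $n\in\{\lfloor N/2\rfloor,m,N\}$, part (1) and Theorem 3.2 give
$$\alpha_n=A_n(b,\lambda')+o(b)=A_N(b,\lambda')+\lambda'(n-N)+o(b).$$
The second equality holds because the omitted terms total $O(b\sqrt{D_N(b,\lambda')})$ by Cauchy–Schwarz. The left side of (3) is thus $o(b)$, a contradiction. ∎

## 4. Wreath product, traces and general limit laws

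We begin with the case of no normalization, in which the result is of Erdős–Wintner type.

**Theorem 4.1.** There are constants $\alpha_N$ such that $S_N-\alpha_N$ converges in law if and only if, for some $\lambda\in\mathbb R$,
$$\sum_{k\ge1}\frac1k\,\mathbb E\min\big(1,(X_k-\lambda k)^2\big)<\infty.\tag{4.1}$$
In that case $S_N-A_N(1,\lambda)$ converges in law to the almost sure limit of $Y_N(\lambda)-A_N(1,\lambda)$.

*Proof.* Under (4.1), Kronecker's lemma gives $d_N(1,\lambda)\to0$, so Lemma 2.3 applies. Almost surely only finitely many summands of $Y_N(\lambda)$ exceed $1$ in modulus. The others form, after centering, a series of independent variables with summable variances. This proves sufficiency and identifies the limit.

Conversely, Lemma 3.3(2) gives $D_N(1,\lambda_N)\le C$. Choose $k_0$ with $\sum_{k\le k_0}1/k>C$. If $|\lambda_N|\to\infty$ along a subsequence, then $D_{k_0}(1,\lambda_N)\to\sum_{k\le k_0}1/k$, which is impossible. So $(\lambda_N)$ has a limit point $\lambda$, and Fatou's lemma gives (4.1). ∎

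**Remark.** If $F$ is continuous with absolutely summable Fourier coefficients $c_m$, the computation in [10, Theorem 5.6] gives
$$\sum_k\frac1k\,\mathbb E|X_k-c_0k|\le\sum_{m\ne0}\tau(|m|)\,|c_m|,$$
where $\tau$ counts divisors. Hence $S_N-c_0N$ converges in law for every continuous $F\in H^s$ with $s>1/2$. Corollary 5.7 of [10] requires $s>1/2+(1-\vartheta)_+$.

The next theorem allows any normalization. Its conditions involve only the weights and the individual laws of the $X_k$; recall that the characteristic function of $Y_m$ is given by (2.2). Condition (b) is a discrete counterpart of the integral equations used for additive arithmetic functions [7].

**Theorem 4.2.** Let $\xi$ be nondegenerate with characteristic function $\varphi$, let $\beta_N>0$ for $N\ge1$, and put $\alpha_0=\beta_0=0$. Then $(S_N-\alpha_N)/\beta_N\Rightarrow\xi$ if and only if the following three conditions hold.

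**(a)** $\beta_m\le C\beta_N$ for all $m\le N$.

**(b)** With $K_N$, $(X_k)$ and $\xi$ independent,
$$\frac{X_{K_N}+\alpha_{N-K_N}+\beta_{N-K_N}\,\xi-\alpha_N}{\beta_N}\Rightarrow\xi .$$

**(c)** There are $\lambda_N$ such that $D_N(\beta_N,\lambda_N)=O(1)$ and, for each $t\in\mathbb R$,
$$\lim_{L\to\infty}\limsup_{N\to\infty}\frac1{\log L}\sum_{N/L<m\le N}\frac1m\Big|\mathbb E\,e^{itY_m(\lambda_N)/\beta_N}-e^{it\alpha_m/\beta_N}\varphi(t\beta_m/\beta_N)\Big|=0 .$$

*Proof.* Put $\chi_k(s)=\mathbb E\,e^{isX_k}$, $\ \varphi_m(s)=e^{is\alpha_m}\varphi(s\beta_m)$ and $e_m(s)=\mathbb E\,e^{isS_m}-\varphi_m(s)$. By (2.1),
$$e_N=r_N+\sum_kp_{N,k}\chi_ke_{N-k},\qquad r_N:=\sum_kp_{N,k}\chi_k\varphi_{N-k}-\varphi_N.\tag{4.2}$$
Condition (b) says that $r_N(t/\beta_N)\to0$ for each $t$. This convergence is then locally uniform in $t$.

Suppose that $D_N(\beta_N,\lambda_N)=O(1)$. Interchanging sums gives
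$$\sum_{m\le N}\frac{d_m(\beta_N,\lambda_N)}m\le2D_N(\beta_N,\lambda_N)=O(1).$$
By Lemma 2.3, for given $t$ and $\varepsilon>0$ there is $\eta>0$ such that the characteristic functions of $S_m$ and $Y_m(\lambda_N)$ at $t/\beta_N$ differ by at most $\varepsilon$ whenever $m$ is large and $d_m(\beta_N,\lambda_N)\le\eta$. The values of $m$ with $d_m>\eta$ have $\sum 1/m=O(1/\eta)$. So the limit in (c) is equivalent to
$$\kappa(L):=\limsup_{N\to\infty}\frac1{\log L}\sum_{N/L<m\le N}\frac{|e_m(t/\beta_N)|}m\longrightarrow0\qquad(L\to\infty).\tag{4.3}$$

*Necessity.* Lemma 3.3 gives (a) and the bound on $D_N$. By (a), $e_m(t/\beta_N)\to0$ uniformly for $\sqrt N\le m\le N$. This gives (4.3). It also gives (b), by (4.2) and Lemma 2.1(2).

*Sufficiency.* Let $n_0=N,n_1,n_2,\dots$ be the Markov chain that moves from $n$ to $n-K_n$ and is absorbed at $0$. By Lemma 2.1(2), $\log(n_j+1)$ decreases by $O(1)$ in expectation at each step. Hence
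$$\limsup_{N\to\infty}\mathbb P[n_J\le N/L]\le CJ/\log L.\tag{4.4}$$
Since $\mathbb P[K_n\ge n/2]\ge c$, the chain makes $O(1)$ visits in expectation to each interval $[2^im,2^{i+1}m)$. From such an interval it jumps to $m$ with probability at most $C2^{-i\theta_-}/m$. Summing over $i\ge0$, we get
$$\sum_{j\ge1}\mathbb P[n_j=m]\le C/m\qquad(m\ge1).\tag{4.5}$$

For fixed $j$, (4.4) shows that $n_j\to\infty$ in probability. Iterating (4.2) and using (a) and (b), we obtain
$$|e_N(t/\beta_N)|\le\mathbb E|e_{n_j}(t/\beta_N)|+o(1).$$
Average over $1\le j\le J$. By (4.4) and (4.5),
$$\limsup_{N\to\infty}|e_N(t/\beta_N)|\le C\frac{\log L}J\,\kappa(L)+C\frac J{\log L}.$$
Take $L=e^{aJ}$, let $J\to\infty$, and then let $a\to\infty$. ∎

## 5. Diverging variance for the generalized Ewens measure

For a Gaussian limit much more can be said. We consider the statement
$$(S_N-\alpha_N)/\beta_N\Rightarrow G,\tag{5.1}$$
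where $\alpha_N\in\mathbb R$ and $\beta_N>0$ are arbitrary. We say that the *Lindeberg–Feller conditions* hold if, for some $\lambda\in\mathbb R$ and all $\varepsilon>0$,
$$\begin{gathered}\sum_{k\le N}\frac{\theta_k}k\,\mathbb P\big[|X_k^\lambda|>\varepsilon\beta_N\big]\to0,\qquad\sum_{k\le N}\frac{\theta_k}k\,\mathbb E\big[(X_k^\lambda)^2;|X_k^\lambda|\le\beta_N\big]\sim\beta_N^2,\\ \alpha_N=A_N(\beta_N,\lambda)+o(\beta_N).\end{gathered}\tag{LF}$$
By the classical convergence criterion for infinitely divisible laws [8, §19], (LF) with a given $\lambda$ is equivalent to $(Y_N(\lambda)-\alpha_N)/\beta_N\Rightarrow G$. A sequence $\beta_N$ is slowly varying if $\max_{N/2\le m\le N}|\beta_m/\beta_N-1|\to0$.

**Theorem 5.1.** If (LF) holds, then (5.1) holds and $\beta_N$ is slowly varying. If (5.1) holds and (LF) does not, then for every $\rho<1/2$,
$$\frac{\beta_m}{\beta_N}\le C_\rho\Big(\frac mN\Big)^\rho\qquad(1\le m\le N).\tag{5.2}$$
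In particular, (5.1) and (LF) are equivalent whenever $\liminf\,\log\beta_N/\log N<1/2$.

For the normalization of [10] this has the following consequence.

**Theorem 5.2.** Suppose that $\mathbb E[X_k^2]<\infty$ for all $k$ and that $V_N\to\infty$. Lindeberg's condition
$$\sum_{k\le N}\frac{\theta_k}k\,\mathbb E\big[X_k^2;|X_k|>\varepsilon\sqrt{V_N}\big]=o(V_N)\quad\text{for all }\varepsilon>0\tag{5.3}$$
implies $(S_N-E_N)/\sqrt{V_N}\Rightarrow G$. The converse holds in each of the following cases:

1. $\liminf\,\log V_N/\log N<1$;
2. $\theta_k\to\vartheta>1$.

**Remark.** The moment condition of [10, Theorem 6.2] implies (5.3) for any $p>2$. Case (1) includes every $F$ of mean zero that has bounded variation, or is Hölder continuous with exponent greater than $1/2$. Indeed, $X_k$ is $k$ times a Riemann sum, so in these cases $|X_k|\le Ck^{a}$ for some $a<1/2$.

Neither the exponent $1/2$ nor the threshold $\vartheta=1$ can be improved.

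**Theorem 5.3.** Let $z_j=1$ and let $\ell$ be any positive slowly varying sequence. There is a function $F$ with $S_N/\sqrt{N\ell(N)}\Rightarrow G$.

If $\theta_k\to\vartheta\le1$, one can also arrange that $V_N\sim N\ell(N)$ and $E_N=o(\sqrt{V_N})$. Then $(S_N-E_N)/\sqrt{V_N}\Rightarrow G$ although (5.3) fails.

If $\ell(N)=O((\log N)^{-20})$, the function $F$ can be taken continuous in both statements.

### 5.1. Proof of the gap theorem

We measure the influence of the long cycles by
$$\delta_N:=\inf_\lambda d_N(\beta_N,\lambda).$$

**Lemma 5.4.** Assume (5.1). If $\delta_N\to0$ along a subsequence, then $\max_{N/2\le m\le N}|\beta_m/\beta_N-1|\to0$ along that subsequence.

*Proof.* Choose $\lambda_N$ with $d_N(\beta_N,\lambda_N)\to0$, and let $N/2\le m=m_N\le N$. Then $d_m(\beta_N,\lambda_N)\to0$ as well. Lemma 2.3 replaces $S_N$ and $S_m$ by $Y_N(\lambda_N)$ and $Y_m(\lambda_N)$, up to $o_{\mathbb P}(\beta_N)$. As in its proof,
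$$Y_N(\lambda_N)-Y_m(\lambda_N)=\lambda_N(N-m)+o_{\mathbb P}(\beta_N).$$
So a translate of $S_m/\beta_N$ converges to $G$. Convergence of types gives $\beta_m/\beta_N\to1$. ∎

The next lemma is the central step. It shows that a Gaussian limit at size $Qm$ forces most cycles of length at most $m$ to contribute $O(\beta_{Qm}Q^{-1/2}\log Q)$, apart from a linear term.

**Lemma 5.5.** Assume (5.1). There is a constant $C$ such that, for every integer $Q\ge4$ and all $m\ge m_0(Q)$,
$$\delta_m\le\frac CQ+\frac{4(\log Q)^2}Q\cdot\frac{\beta_{Qm}^2}{\beta_m^2}.$$

*Proof.* Put $N=Qm$ and take $\lambda_N$ from Lemma 3.3(3). For $N/2\le n\le N$ set
$$u_n=\frac{\alpha_n-\alpha_N-\lambda_N(n-N)}{\beta_N},\quad v_n=\frac{\beta_n^2}{\beta_N^2},\quad W_n=\frac{S_n-\alpha_n}{\beta_N},\quad U_k=\frac{X_k-\lambda_Nk}{\beta_N}.$$
By Lemma 3.3, $|u_n|,v_n\le C_0$, with $C_0$ independent of $Q$. Let $t=\pm\sqrt Q$ and $\psi_n=tu_n+t^2v_n/2$, so that $|\psi_n|\le2C_0Q$.

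Choose $R$, depending on $Q$, such that $\mathbb E\min(R,e^{t\sqrt vG})\ge\frac23e^{t^2v/2}$ for all $0\le v\le C_0$. Put $R'=Q^2Re^{2|t|C_0}$. The function $x\mapsto\min(R,e^{tx})$ is bounded and Lipschitz, and likewise with $R'$. So (5.1) gives, for large $N$ and all $N/2\le n\le N$,
$$\mathbb E\min(R,e^{tW_n})\ge\tfrac12e^{t^2v_n/2},\qquad\mathbb E\min(R',e^{tW_n})\le2e^{t^2v_n/2}.\tag{5.4}$$

Let $3N/4<n\le N$ and $k\le m$. By (2.1), conditionally on $K_n=k$, the variable $W_n$ has the law of $U_k+W_{n-k}+u_{n-k}-u_n$, with $U_k$ and $W_{n-k}$ independent. By the choice of $R'$,
$$\min\big(R',e^{t(U_k+W_{n-k}+u_{n-k}-u_n)}\big)\ge\min(Q^2,e^{tU_k})\,\min(R,e^{tW_{n-k}})\,e^{t(u_{n-k}-u_n)}.$$
Put $q_k=\mathbb E\min(Q^2,e^{tU_k})$. Since $n-k\ge n/2$, Lemma 2.1(1) gives $p_{n,k}\ge c/N$, with $c$ independent of $Q$. Taking expectations and using (5.4), we obtain
$$\frac cN\sum_{k\le m}q_k\,e^{\psi_{n-k}-\psi_n}\le4.\tag{5.5}$$

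We now average over the integers $n\in(3N/4,N]$, of which there are at least $N/4$. The sum of $\psi_{n-k}-\psi_n$ telescopes and leaves at most $2k$ terms. Its average is therefore at least
$$-\frac{2k\cdot2C_0Q}{N/4}\ge-16C_0 .$$
By Jensen's inequality, (5.5) yields $\sum_{k\le m}q_k\le CN$, with $C$ independent of $Q$. Markov's inequality, applied for both signs of $t$, gives
$$\frac1m\sum_{k\le m}\mathbb P\Big[|U_k|\ge\frac{2\log Q}{\sqrt Q}\Big]\le\frac{2CN}{mQ^2}=\frac{2C}Q .$$
Splitting each expectation in $d_m(\beta_m,\lambda_N)$ at this level proves the lemma. ∎

*Proof of Theorem 5.1.* The first condition in (LF) implies $d_N(\beta_N,\lambda)\to0$. So (LF) gives (5.1) by Lemma 2.3, and slow variation by Lemma 5.4. From now on assume (5.1).

*Case 1: $\delta_N\to0$.* Then $\beta_N$ is slowly varying. Choose $\lambda_N$ with $d_N(\beta_N,\lambda_N)\to0$.

Fix $\varepsilon>0$. For large $N$ and any $n\in[N,2N]$, there is $k\in[N/2,N]$ for which $|X_k-\lambda_Nk|\le\varepsilon\beta_N$ and $|X_k-\lambda_nk|\le\varepsilon\beta_N$ hold together with positive probability. Hence $|\lambda_n-\lambda_N|=o(\beta_N/N)$, uniformly in such $n$.

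Since $\beta_{2N}\le\frac32\beta_N$ for large $N$, summation over dyadic scales shows that $\lambda_N$ converges to some $\lambda$, with $\lambda_N-\lambda=o(\beta_N/N)$. Thus $d_N(\beta_N,\lambda)\to0$. By Lemma 2.3, $(Y_N(\lambda)-\alpha_N)/\beta_N\Rightarrow G$, which is (LF).

*Case 2: $\limsup\delta_N>0$.* It suffices to prove (5.2) for $1/4<\rho<1/2$. By Lemma 5.5, for every $\eta>0$, every sufficiently large $J$, and all $m$ large in terms of $J$,
$$\delta_m\ge\eta\quad\Longrightarrow\quad\beta_{2^Jm}\ge2^{\rho J}\beta_m.\tag{5.6}$$
Put $y_j=\log_2\beta_{2^j}$, and call $j$ *steep* if $y_j-y_{j-1}\ge1/8$.

There are infinitely many steep indices. Indeed, $\delta_m\ge\eta$ infinitely often for some $\eta>0$. For such a large $m$, with $2^i\le m<2^{i+1}$, (5.6) and Lemma 3.3(1) give
$$y_{i+J+1}-y_i\ge\rho J-C>(J+1)/8,$$
provided that $J$ was fixed large enough. So $(i,i+J+1]$ contains a steep index.

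By Lemma 5.4, there is $\eta_0>0$ with $\delta_{2^j}\ge\eta_0$ for all large steep $j$. Fix $J$ so that (5.6) holds for $\eta_0$. For a large steep $j$ we then have $y_{j+J}-y_j\ge\rho J$, so $(j,j+J]$ contains a steep index. If $j'$ is the last one, then
$$y_{j'}-y_j\ge\rho J-\tfrac18(j+J-j')\ge\rho(j'-j).$$
Iterating, we obtain indices $j_1<j_2<\cdots$ with gaps at most $J$ and $y_{j_{l+1}}-y_{j_l}\ge\rho(j_{l+1}-j_l)$. This is (5.2) when $m$ and $N$ belong to $\{2^{j_l}\}$. Lemma 3.3(1) and the boundedness of the gaps extend it to all $m\le N$.

Finally, (5.2) with $m=1$ gives $\liminf\log\beta_N/\log N\ge1/2$, which proves the last assertion. ∎

### 5.2. Necessity of Lindeberg's condition

*Proof of Theorem 5.2.* Take $\alpha_N=E_N$ and $\beta_N=\sqrt{V_N}$. Condition (5.3) implies (LF) with $\lambda=0$, and hence the central limit theorem.

Suppose conversely that (LF) holds. Then $V_N$ is slowly varying. If $\lambda\ne0$, the first condition in (LF) would give $V_N\ge cN^2$, so $\lambda=0$. The second condition shows that the part of $V_N$ coming from $|X_k|>\sqrt{V_N}$ is $o(V_N)$. The first shows the same for $\varepsilon\sqrt{V_N}<|X_k|\le\sqrt{V_N}$. So (5.3) holds. By Theorem 5.1, this settles case (1).

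In case (2) it remains to show that (5.1) and (5.2) cannot both hold. Assume that they do. Cauchy–Schwarz on dyadic blocks, together with (5.2), gives
$$\sum_{k\le N}\frac{\theta_k}k\,|\mathbb E[X_k]|=O(\sqrt{V_N}).\tag{5.7}$$
Put $w_{N,k}=h_{N-k}/h_N$. Summing over the cycles and using (2.1), we have
$$\mathbb E[S_N]=\sum_{k\le N}\frac{\theta_k}kw_{N,k}\,\mathbb E[X_k],\qquad\mathbb E[S_N^2]=\sum_{k\le N}\frac{\theta_k}kw_{N,k}\big(\mathbb E[X_k^2]+\mathbb E[X_k]\,\mathbb E[S_{N-k}]\big).\tag{5.8}$$
By Lemma 2.1(4) and the uniform convergence theorem for regular variation of positive index, $w_{N,k}=(1-k/N)^{\vartheta-1}+o(1)$ uniformly in $k\le N$.

It follows that $\mathbb E[S_N^2]=O(V_N)$. Hence $(S_N-E_N)/\sqrt{V_N}$ is uniformly integrable, and $\mathbb E[S_N]=E_N+o(\sqrt{V_N})$.

Let $B\in[0,1]$ satisfy $\mathbb P[B\ge x]=(1-x)^{\vartheta-1}$. By (5.7) and (5.8),
$$E_N=\mathbb E\big[E_{\lfloor NB\rfloor}\big]+o(\sqrt{V_N}).\tag{5.9}$$
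The sequence $V_N$ is nondecreasing and satisfies (5.2), and $B$ gives positive mass to every neighborhood of $0$. So for some $c>0$ and all large $N$,
$$\mathbb E\big[V_{\lfloor NB\rfloor}\big]\le(1-c)^2V_N.\tag{5.10}$$

The number $M=\limsup|E_N|/\sqrt{V_N}$ is finite by (5.7). Equations (5.9) and (5.10) give $M\le(1-c)M$, so $M=0$. Thus $\max_{m\le N}|\mathbb E[S_m]|=o(\sqrt{V_N})$. The second formula in (5.8) now yields
$$\mathbb E[S_N^2]=\mathbb E\big[V_{\lfloor NB\rfloor}\big]+o(V_N)\le\big((1-c)^2+o(1)\big)V_N .$$
But $S_N/\sqrt{V_N}\Rightarrow G$, so Fatou's lemma gives $\liminf\mathbb E[S_N^2]/V_N\ge1$. This is a contradiction. ∎

### 5.3. Optimality

The idea of letting a $k$-cycle contribute about $\sqrt k$ times a Gaussian value comes from [16] and [2]. We use a random version of it, modified on the squares.

*Proof of Theorem 5.3.* Put $\beta_N=\sqrt{N\ell(N)}$ and fix $\kappa\ge0$. Let $b_k=\beta_k$ if $k$ is not a square, and $b_k=\sqrt\kappa\,k^{1/4}\beta_k$ if it is. Let $a_k=b_kg_k$, where the $g_k$ are i.i.d. standard Gaussian. We show that almost every realization of $(a_k)$ gives a suitable function $F$.

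Let $\mu$ and $\phi$ be the Möbius and Euler functions. Define $F$ to be $\phi(n)^{-1}\sum_{e\mid n}\mu(n/e)a_e$ at the primitive $n$th roots of unity, and $0$ elsewhere. Then $X_k=a_k$.

Both $\sum b_k^2/(k\beta_k)^2$ and $\sum b_k^4/(k\beta_k^2)^2$ converge. Kolmogorov's strong law therefore gives, almost surely,
$$\sum_{k\le N}\frac{|a_k|}k=O(\beta_N),\qquad E_N=o(\beta_N),\qquad V_N=\sum_{k\le N}\frac{\theta_kb_k^2}k+o(\beta_N^2).\tag{5.11}$$

We check the conditions of Theorem 4.2 with $\xi=G$ and $\alpha_N=\lambda_N=0$. Condition (a) is clear. By (5.11), $D_N(\beta_N,0)=O(1)$, and both characteristic functions in (c) equal $1+O_t(\beta_m/\beta_N)$. Since $\beta_m/\beta_N\le C(m/N)^{1/4}$, condition (c) holds.

For (b), let $f$ be bounded and continuous, and put
$$T_N=\sum_{k\le N}p_{N,k}\,\mathbb E_G\,f\big((a_k+\beta_{N-k}G)/\beta_N\big).$$
We have $(\beta_k^2+\beta_{N-k}^2)/\beta_N^2\to1$ uniformly in $k\le N$, and $K_N$ is a square with probability $o(1)$. So the mean of $T_N$ with respect to $(g_k)$ tends to $\mathbb E f(G)$.

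The summands of $T_N$ are independent, and $\sum_kp_{N,k}^2\le CN^{-\min(1,\theta_-)}$ by Lemma 2.1(2). Hoeffding's inequality and the Borel–Cantelli lemma give $T_N\to\mathbb Ef(G)$ almost surely. Using a countable convergence-determining family of functions $f$, we obtain (b). Thus $S_N/\beta_N\Rightarrow G$.

If $\theta_k\to\vartheta\le1$, then (5.11) gives $V_N\sim\vartheta(1+\kappa/2)N\ell(N)$, and we take $\kappa=2(1/\vartheta-1)$. Condition (5.3) fails because $V_N$ is not slowly varying.

Finally, suppose that $\ell(N)=O((\log N)^{-20})$. Put $f_k(\omega)=\sum_{n\mid k}\mu(k/n)\operatorname{Re}\omega^n$. Then $|f_k|\le\tau(k)$ and $\sum_{\omega^j=1}f_k(\omega)=k\,\mathbf 1_{j=k}$. The block
$$F_i=\sum_{2^i\le k<2^{i+1}}\frac{a_k}k\,f_k$$
is a Gaussian trigonometric polynomial of degree less than $2^{i+1}$. Since $\tau(j^2)\le\tau(j)^2$ and $\sum_{j\le x}\tau(j)^4/j=O((\log x)^{16})$, its variance at each point is $O(i^{-4})$.

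By Bernstein's inequality, $\|F_i\|_\infty$ is at most twice the maximum of $|F_i|$ over $O(2^i)$ equally spaced points. Hence $\mathbb E\|F_i\|_\infty=O(i^{-3/2})$. So $\sum_{i\ge0}F_i$ converges uniformly almost surely. Its sum is a continuous function for which again $X_k=a_k$. ∎

**Remark.** Taking $\ell(N)\to0$ shows that (5.2) can fail for $\rho=1/2$. In the regime (5.2), the criterion for a Gaussian limit is Theorem 4.2. Its condition (b) is an asymptotic equation for the laws of the $X_k$, and we do not list its solutions. Test functions depending on $N$ are not covered by Theorems 4.2 and 5.1, whose proofs compare different dimensions.

## References

[1] R. Arratia, A. D. Barbour and S. Tavaré, *Logarithmic Combinatorial Structures: A Probabilistic Approach*, EMS, 2003.

[2] G. J. Babu and E. Manstavičius, Brownian motion for random permutations, *Sankhyā A* 61 (1999).

[3] T. Bakšajeva and E. Manstavičius, On statistics of permutations chosen from the Ewens distribution, *Combin. Probab. Comput.* 23 (2014); arXiv:1303.4540.

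[4] G. Ben Arous and K. Dang, On fluctuations of eigenvalues of random permutation matrices, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015); arXiv:1106.2108.

[5] M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, *J. Comput. System Sci.* 47 (1993).

[6] K. Bogdanas and E. Manstavičius, Stochastic processes on weakly logarithmic assemblies, in *Analytic and Probabilistic Methods in Number Theory*, TEV, Vilnius, 2012.

[7] P. D. T. A. Elliott, *Probabilistic Number Theory I, II*, Springer, 1979–1980.

[8] B. V. Gnedenko and A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.

[9] D. H. Hyers, On the stability of the linear functional equation, *Proc. Nat. Acad. Sci. USA* 27 (1941).

[10] C. Hughes, J. Najnudel, A. Nikeghbali and D. Zeindler, Random permutation matrices under the generalized Ewens measure, *Ann. Appl. Probab.* 23 (2013), 987–1024.

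[11] T. Kargina and E. Manstavičius, The law of large numbers with respect to Ewens probability, *Ann. Univ. Sci. Budapest. Sect. Comput.* 39 (2013).

[12] E. Manstavičius, Additive and multiplicative functions on random permutations, *Lith. Math. J.* 36 (1996).

[13] E. Manstavičius, Strong convergence on weakly logarithmic combinatorial assemblies, *Discrete Math.* 311 (2011); arXiv:0903.1051.

[14] E. Manstavičius, A limit theorem for additive functions defined on the symmetric group, *Lith. Math. J.* 51 (2011).

[15] I. Z. Ruzsa, The law of large numbers for additive functions, *Studia Sci. Math. Hungar.* 14 (1979).

[16] N. M. Timofeev, Stable limit laws for additive arithmetic functions, *Mat. Zametki* 37 (1985).

[17] K. Wieand, Eigenvalue distributions of random permutation matrices, *Ann. Probab.* 28 (2000).
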